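\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{A Simple Proof of the Chang--Su Matching Theorem\\ for Minor-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Su [PODC 2022] showed that networks excluding a fixed minor admit a
$\poly(\log n,1/\eps)$-round \congest{} algorithm for $(1-\eps)$-approximate maximum
weighted matching. Their proof and its later extension to general graphs both adapt a
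primal-dual scaling algorithm with nested blossoms.

We give a short proof that uses no blossoms, dual variables, expander decompositions, or
graph structure theorem. After discarding some edges, our algorithm goes through the weight
classes from heavy to light, solves two consecutive classes exactly, and keeps the edges
chosen from the heavier one. It is deterministic and takes $\eps^{-O(1)}\log n$ rounds. The
proof quotes only the sparsity of minor-free graphs, their vertex separator theorem, and
Cole--Vishkin coloring.

Although the matching algorithm no longer needs them, we also give short proofs of the
routing theorem and the edge separator theorem that make up the framework of Chang and Su.
\end{abstract}

\section{Introduction}

In the \local{} and \congest{} models, the vertices of an $n$-vertex graph have distinct
$O(\log n)$-bit identifiers and talk to their neighbors in synchronous rounds. Computation
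within a vertex is free. A \local{} message may be arbitrarily long, whereas a \congest{}
message has $O(\log n)$ bits. A standard way to approximate an optimization problem in
\local{} is to cut the graph into clusters of small diameter and solve each by brute force.
In \congest{}, such a cluster may hold too much information to collect in one place.

Chang and Su~\cite{CS22} overcame this obstacle for networks excluding a fixed minor $H$.
They proved an edge separator theorem from the Robertson--Seymour structure theorem, deduced
that each cluster of an expander decomposition has a vertex of very high degree, and routed
the cluster to that vertex. Their leading result, and by far their hardest application, is
for maximum weighted matching. There the few edges between clusters may carry most of the
weight. They therefore compute new decompositions in every iteration of the Duan--Pettie
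scaling algorithm~\cite{DP14}, and repair the damage to its blossoms and dual variables.

\paragraph{Our Contribution}
We prove the matching theorem with two exchange arguments. The first reduces the maximum
degree to $O(1/\eps)$. The second shows that it suffices to look at weights within a factor
$\poly(1/\eps)$ of each other at any one time. Clusters of $\poly(1/\eps)$ vertices are then
enough, and such clusters can be collected by flooding.

\paragraph{Notation}
The network $G=(V,E)$ is simple, with $n=|V|\ge2$ and $m=|E|$. Its vertices know $n$, $H$,
and $\eps\in(0,1)$. Hidden multiplicative constants may depend on $H$, but hidden exponents
do not. We write $e(S,S')$ for the number of edges between disjoint vertex sets $S$ and $S'$,
and $\vol(S)$ for the sum of the degrees in $G$ of the vertices of $S$. A \emph{clustering}
is a partition of $V$ into sets that induce connected subgraphs.

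\subsection{Our Results}

\paragraph{Matching}
Our main goal is the following theorem. It contains \cite[Theorem~1.1]{CS22}, which gives a
randomized algorithm with $\eps^{-O(1)}\log^{O(1)}n$ rounds.

\begin{theorem}\label{thm:matching}
There is a deterministic \congest{} algorithm that, in $\eps^{-O(1)}\log n$ rounds, finds a
$(1-\eps)$-approximate maximum weighted matching in any $H$-minor-free network.
\end{theorem}

\paragraph{Routing and Edge Separators}
The next two theorems are not used for Theorem~\ref{thm:matching}. The first is the framework
theorem \cite[Theorem~2.3]{CS22}, with its randomized bound attained deterministically, as
was first done in~\cite{Cha23}. The second is \cite[Theorem~1.6]{CS22}.

\begin{theorem}\label{thm:routing}
In an $H$-minor-free network, a clustering with at most $\eps\min\{n,m\}$ inter-cluster edges
can be found deterministically in $\poly(\log n,1/\eps)$ rounds of \congest{}, such that
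every cluster $C$ contains a leader who knows $G[C]$. Within the same number of rounds, every
leader can exchange a separate $O(\log n)$-bit message with each vertex of its cluster.
\end{theorem}

\begin{theorem}\label{thm:separator}
Every $H$-minor-free graph of maximum degree $\Delta$ has a vertex set $S$ with
$n/3\le|S|\le2n/3$ and $e(S,V\setminus S)=O(\sqrt{\Delta n})$.
\end{theorem}

The results of~\cite{CS22} on independent sets, correlation clustering, and low-diameter
decompositions are derived there directly from Theorem~\ref{thm:routing}. Their property
tester must also handle inputs containing $H$ as a minor, and we do not revisit it.

\subsection{Our Approach}

Orient the edges so that out-degrees are constant, and let each vertex keep only its
$O(1/\eps)$ heaviest incoming edges. A discarded edge of an optimal matching can be replaced
by a random kept edge with the same head, and the replacements rarely collide. Now the degrees
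are $O(1/\eps)$, so the weight of \emph{all} remaining edges is $O(1/\eps)$ times the optimum.
We can therefore afford to lose an $O(\eps^2)$ fraction of that total.

A minor-free graph of bounded degree breaks into small clusters when a small fraction of its
edges is removed. With weights, the clusters may have to be exponentially large in $1/\eps$,
as in a binary tree whose weights halve at each level (cf.~\cite{DS20}). So we group the
weights into geometric classes and cluster each \emph{window} of two consecutive classes
separately, ignoring the weights. After that, every window can be solved exactly.

Finally, we go through the windows from heavy to light. In each we find an optimal matching
on the vertices that are still free, and we commit to its edges in the heavier class. This
choice takes account of the next class, and all later classes are too light to matter.

\subsection{Related Work}

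\paragraph{Other Proofs}
Huang and Su~\cite{HS23} obtained a deterministic $\poly(\log n,1/\eps)$-round algorithm for
all graphs. It keeps the blossoms, dual variables, and weight modifiers of~\cite{CS22}, and
adds an extension of the augmenting path search of Fischer, Mitrovi\'c, and
Uitto~\cite{FMU22}. A preprint of Mkrtchyan~\cite{Mkr23} proposes a reduction to the
unweighted problem, again solved by~\cite{FMU22}. Our proof is specific to minor-free graphs
and involves no distributed search for augmenting paths. For unweighted matching in such
graphs, Chang~\cite{Cha23} already combined degree reduction with clustering.

\paragraph{Sparsifiers and Weight Windows}
Bounded-degree sparsifiers for unweighted matching in sparse graphs are due to Peleg and
Solomon~\cite{PS16,Sol18}. Chen~\cite{Che26} gave a weighted version, analyzed through
Edmonds' matching polytope. Lemma~\ref{lem:prune} is a one-sided variant that can be proved
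with a single random exchange. Overlapping weight windows were introduced by Bernstein et
al.~\cite{BCD25} and sharpened in~\cite{Che26}, whose local exchange lemma is a close relative
of Lemma~\ref{lem:greedy}. Those papers show that the union of the windows' matchings contains
a good matching, which must then be extracted. Committing from heavy to light makes that
second stage unnecessary.

\paragraph{Clustering}
Merging clusters along heavy stars is due to Czygrinow, Ha\'n\'ckowiak, and
Wawrzyniak~\cite{CHW08}. Levi and Ron~\cite{LR15} alternate it with splitting along
separators. Section~\ref{sec:partition} is their algorithm, derandomized by taking conditional
expectations along a coloring, as in~\cite{KS18}. We include its full proof.

\paragraph{Routing and Edge Separators}
Our proof of Theorem~\ref{thm:routing} uses the high-degree vertex of~\cite{CS22} and the idea
of~\cite{Cha23} that a leader can repartition its cluster locally. One max-flow computation in
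a time-expanded network~\cite{FF58} takes the place of the random walks and load balancing in
those papers. Joret, Lochet, and Seweryn~\cite{JLS23} proved Theorem~\ref{thm:separator}
without the structure theorem, and with an explicit constant, by redoing the induction of
Alon, Seymour, and Thomas~\cite{AST90} for edges. We use the vertex theorem of~\cite{AST90} as
a black box.

\subsection{Organization}

Section~\ref{sec:partition} constructs small clusters in networks of bounded degree, and
Section~\ref{sec:matching} proves Theorem~\ref{thm:matching}. A reader interested only in
matching can stop there. Sections~\ref{sec:routing} and~\ref{sec:separator} prove
Theorems~\ref{thm:routing} and~\ref{thm:separator}.

\section{Graph Partitioning}\label{sec:partition}

We use three classical facts.

\begin{fact}[Mader \cite{Mad67}]\label{fact:sparse}
There is an integer $a\ge1$, depending only on $H$, such that every $H$-minor-free graph on
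$n'$ vertices has at most $an'$ edges.
\end{fact}

\begin{fact}[Alon, Seymour, and Thomas \cite{AST90}]\label{fact:ast}
Every $H$-minor-free graph on $n'$ vertices has a set of $O(\sqrt{n'})$ vertices whose removal
leaves components of at most $n'/2$ vertices.
\end{fact}

\begin{fact}[Cole and Vishkin \cite{CV86}, see also \cite{GPS88}]\label{fact:cv}
Suppose nodes have distinct $O(\log n)$-bit identifiers and each points to at most one other
node. A proper $6$-coloring of the pointer graph can be found deterministically in
$O(\log^*n)$ steps, in each of which a node reads $O(\log n)$ bits from the node it points to.
\end{fact}

\paragraph{Orientations}
Set $d=4a$. By Fact~\ref{fact:sparse}, at least half of the vertices of an $H$-minor-free
graph have degree at most $d$. Remove all such vertices and repeat. Direct each edge away from
the endpoint removed first, breaking ties by identifier. This orients the graph with
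out-degrees at most $d$ in $O(\log n)$ rounds~\cite{BE10}.

\paragraph{Flooding}
Suppose that a cluster has at most $s$ vertices, each holding $O(\Delta)$ words of $O(\log n)$
bits. Let every vertex send all it knows to its neighbors in the cluster, $s$ times over.
After $O(\Delta s^2)$ rounds all of them have the same complete information, so the cluster
can act as one processor. Its identifier is the least identifier of its vertices.

\subsection{Splitting and Merging}

\begin{lemma}\label{lem:split}
For $\Delta\ge1$ and $0<\gamma<1$ there is $s=O(\Delta^2/\gamma^2)$ such that every
$H$-minor-free graph of maximum degree at most $\Delta$ has a clustering into sets of at most
$s$ vertices that cuts at most a $\gamma$ fraction of its edges.
\end{lemma}
\begin{proof}
While some component has $n'>s$ vertices, delete the $O(\Delta\sqrt{n'})$ edges incident to
its separator from Fact~\ref{fact:ast}, and charge $O(\Delta/\sqrt{n'})$ to each of its
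vertices. The component of a vertex at least halves whenever the vertex is charged, so its
charges sum to $O(\Delta/\sqrt s)$. This is at most $\gamma/2$ for a suitable $s$. Isolated
vertices are never charged, and the others number at most twice the number of edges.
\end{proof}

Given a clustering, let each cluster $A$ that has a neighboring cluster choose one, $p(A)$,
that maximizes $q(A)=e(A,p(A))$. If $A$ has no neighbor, set $q(A)=0$. We will label each
cluster a \emph{center} or a \emph{leaf}, and say that $A$ \emph{joins} $p(A)$ if $A$ is a
leaf and $p(A)$ is a center. The joins form disjoint stars. Merging these stars reduces the
number of inter-cluster edges by at least the \emph{gain}
\[
  \sum_{A\text{ joins }p(A)}q(A).
\]
In a \emph{cluster round}, each cluster announces $O(\log n)$ bits, and it learns the
announcement of each neighboring cluster and the number of edges to that cluster.

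\begin{lemma}\label{lem:merge}
Given a clustering of an $H$-minor-free graph with $x$ inter-cluster edges, labels with gain
at least $x/(4d)$ can be found deterministically in $O(\log^*n)$ cluster rounds.
\end{lemma}
\begin{proof}
Contracting the clusters gives an $H$-minor-free graph, which has an orientation with
out-degrees at most $d$. An edge leaving $A$ stands for at most $q(A)$ original edges, so
$x\le d\sum_Aq(A)$. Independent uniform labels thus have expected gain
$\frac14\sum_Aq(A)\ge x/(4d)$.

Color the pointer graph $A\mapsto p(A)$ by Fact~\ref{fact:cv}, and fix the labels one color at
a time. Each cluster takes the label that maximizes the conditional expectation of the terms
of the gain that involve it. For this it needs only the values of $p$ and $q$ and the labels
fixed so far, at itself and its neighbors. No term involves two clusters of the same color, so
the conditional expectation of the gain never decreases.
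\end{proof}

\subsection{Summary}

\begin{theorem}\label{thm:partition}
Let $0<\eta<1$. In an $H$-minor-free network with a known degree bound $\Delta$, a clustering
into sets of $O(\Delta^2/\eta^2)$ vertices with at most $\eta m$ inter-cluster edges can be
found deterministically in $\poly(\Delta/\eta)\log^*n$ rounds of \congest{}.
\end{theorem}
\begin{proof}
Let $\gamma=\eta/(8d)$ and take $s$ from Lemma~\ref{lem:split}. Start with singleton clusters.
In each phase, merge the stars of Lemma~\ref{lem:merge}, and then split the subgraph induced
by each merged cluster using Lemma~\ref{lem:split}. A phase turns $x$ inter-cluster edges into
at most $(1-\frac1{4d})x+\gamma m$. After $t=\lceil4d\ln(2/\eta)\rceil$ phases their number is
at most
\[
  e^{-t/(4d)}m+4d\gamma m\le\eta m.
\]
A cluster has at most $s$ vertices at the start of a phase and at most $s+\Delta s^2$ after
merging. So flooding carries out each cluster round, and the splitting, in $\poly(\Delta/\eta)$
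rounds.
\end{proof}

\section{Maximum Weighted Matching}\label{sec:matching}

\subsection{Preliminaries}

As in~\cite{CS22}, the weights $w(e)$ are positive integers, their maximum $W$ is known, and
we may assume $W=\poly(n)$.\footnote{For larger $W$, replace $w(e)$ by
$\lfloor nw(e)/(\eps W)\rfloor$ and drop the edges of weight zero. In the original units a
matching loses at most $\eps W/2$, and the optimum is at least $W$. The new weights are at most
$n/\eps$, which suffices for our round bound.}
For an edge set $F$, let $w(F)$ be its total weight and let $\mu(F)$ be the maximum weight of
a matching contained in $F$. Set
\[
  k=\lceil4d/\eps\rceil,\qquad \Delta=k+d,\qquad r=\lceil16\Delta/\eps\rceil,\qquad
  L=\lfloor\log_rW\rfloor.
\]
An edge $e$ has \emph{class} $i$ if $r^i\le w(e)<r^{i+1}$. For $0\le i\le L$, \emph{window}
$i$ consists of the edges of classes $i$ and $i-1$. Each edge lies in at most two windows, and
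the weights in a window differ by a factor of less than $r^2$.

\subsection{The Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item {\bf Pruning:} Orient $G$ with out-degrees at most $d$. Each vertex keeps its $k$
heaviest incoming edges, or all of them if there are fewer. Let $E'$ be the set of kept edges.
The graph $(V,E')$ has maximum degree at most $\Delta$.

\item {\bf Clustering:} For each $i$, let $X_i$ be the set of edges of $E'$ in window $i$, and
apply Theorem~\ref{thm:partition} to the unweighted graph $(V,X_i)$ with $\eta=r^{-3}$. Let
$Y_i\subseteq X_i$ be the set of its inter-cluster edges, and put
$F=E'\setminus\bigcup_iY_i$.

\item {\bf Greedy Matching with Lookahead:} Set $R_L=F$. For $i=L,L-1,\dots,0$:
\begin{enumerate}
\item Find a maximum weight matching $N_i$ among the edges of $R_i$ in window $i$.
\item Let $M_i$ be the set of edges of class $i$ in $N_i$.
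\item Let $R_{i-1}$ be the set of edges of $R_i$ that have class below $i$ and share no vertex
with $M_i$.
\end{enumerate}
Output the matching $M=M_0\cup\dots\cup M_L$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{The Analysis}

We bound the loss in each of the three steps.

\begin{lemma}\label{lem:prune}
$\mu(E')\ge(1-2d/k)\,\mu(E)$.
\end{lemma}
\begin{proof}
Let $M^*$ be an optimal matching of $G$. Independently for each $e\in M^*$, choose a substitute
$e'\in E'$ as follows. If $e\in E'$, then $e'=e$. Otherwise the head $v$ of $e$ has kept $k$
incoming edges, none lighter than $e$. Let $e'=(x\to v)$ be a uniformly random one of them,
and say that $e$ \emph{hits} $x$. A fixed vertex is hit with probability at most $d/k$, because
it has at most $d$ out-neighbors and each is the head of at most one edge of $M^*$.

Discard $e'$ if one of its endpoints is hit by an edge of $M^*$ other than $e$. Given the
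choice of $e'$, this has probability at most $2d/k$. Suppose that the substitutes of distinct
edges $e,f\in M^*$ share a vertex $x$. As $e$ and $f$ are disjoint, we may assume $x\notin f$.
Then $f$ hits $x$, so $e'$ is discarded. The surviving substitutes therefore form a matching,
and its expected weight is at least $(1-2d/k)\,w(M^*)$.
\end{proof}

\begin{lemma}\label{lem:cut}
$\mu(F)\ge\mu(E')-(2/r)\,w(E')$.
\end{lemma}
\begin{proof}
We have $|Y_i|\le r^{-3}|X_i|$, and the weights in $X_i$ differ by a factor of less than $r^2$.
Hence $w(Y_i)\le w(X_i)/r$. Now sum over $i$ and use $\sum_iw(X_i)\le2w(E')$.
\end{proof}

\begin{lemma}\label{lem:greedy}
$w(M)\ge\mu(F)-(2/r)\,w(F)$.
\end{lemma}
\begin{proof}
Let $F_i$ be the set of edges of class $i$ in $F$. Since $R_L=F$ and $R_{-1}=\emptyset$, the
lemma follows by summing, over $0\le i\le L$, the inequality
\begin{equation}\label{eq:step}
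  w(M_i)+\mu(R_{i-1})\ge\mu(R_i)-(2/r)\,w(F_i).
\end{equation}
To prove it, write an optimal matching in $R_i$ as $P\cup Q$, where $P$ lies in window $i$ and
each edge of $Q$ weighs less than $r^{i-1}$. The symmetric difference $P\oplus N_i$ consists of
vertex-disjoint alternating paths and cycles. Let $K$ be the union of those that contain an
edge of class $i$. There are at most $|F_i|$ of them.

Both $N_i\oplus K$ and $P'=P\oplus K$ are matchings in window $i$ of $R_i$, and their weights
add up to $w(N_i)+w(P)$. As $N_i$ is optimal, $w(P')\ge w(P)$. Moreover, $K$ contains every
edge of class $i$ on which $P$ and $N_i$ disagree, so the edges of class $i$ in $P'$ are
exactly those of $M_i$.

A vertex covered by $P'$ but not by $P$ is an end of a path of $K$. So at most $2|F_i|$ edges
of $Q$ share a vertex with $P'$, and together they weigh at most
$2|F_i|r^{i-1}\le(2/r)\,w(F_i)$. Adding the other edges of $Q$ to $P'$ gives a matching of
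weight at least $\mu(R_i)-(2/r)\,w(F_i)$. It consists of $M_i$ and a matching in $R_{i-1}$,
which proves~\eqref{eq:step}.
\end{proof}

Greedy edge coloring divides $E'$ into fewer than $2\Delta$ matchings, so
$w(F)\le w(E')\le2\Delta\,\mu(E)$. The three lemmas now give
\[
  w(M)\ge\mu(E')-\frac4r\,w(E')\ge\Bigl(1-\frac{2d}k-\frac{8\Delta}r\Bigr)\mu(E)
  \ge(1-\eps)\,\mu(E).
\]

\subsection{Implementation and Running Time}

Step~1 takes $O(\log n)$ rounds. In Step~2 all windows run in parallel. Each edge serves at
most two of them, so the step takes $\eps^{-O(1)}\log^*n$ rounds.

In iteration $i$ of Step~3, the edges of $R_i$ in window $i$ belong to $X_i\setminus Y_i$. Each
of them thus lies inside a cluster of the $i$th clustering, and these clusters have
$\eps^{-O(1)}$ vertices. Every cluster floods along its edges in $X_i$, which remain available
for communication, and computes its part of $N_i$. In one more round, the endpoints of $M_i$
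tell their neighbors that they are matched. There are $L+1=O(\log n)$ iterations, so the total
is $\eps^{-O(1)}\log n$ rounds. This completes the proof of Theorem~\ref{thm:matching}.\qed

\section{Routing}\label{sec:routing}

To prove Theorem~\ref{thm:routing}, we rerun the algorithm of Section~\ref{sec:partition} with
a different kind of cluster. Isolated vertices stay on their own, so assume there are none.

Give every vertex one token for each of its incident edges in $G$. A cluster $C$ is
\emph{$T$-routable} if some $T$-round \emph{schedule} moves all of its tokens to a leader in
$C$, sending at most one token per round in each direction along each edge of $G[C]$.

\subsection{Existence of Routable Clusters}

The following form of the edge separator theorem is proved in Section~\ref{sec:separator}.

\begin{lemma}\label{lem:separator}
Let $G$ be $H$-minor-free, let $\emptyset\ne C\subseteq V$, and let $D=\max_{v\in C}\deg_G(v)$.
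Let $\lambda$ be a nonnegative weight function on $C$ with $\lambda(v)\le\frac23\lambda(C)$ for
all $v$. Then some $S\subseteq C$ satisfies
$\frac13\lambda(C)\le\lambda(S)\le\frac23\lambda(C)$ and
$e(S,C\setminus S)=O(\sqrt{D\vol(C)})$.
\end{lemma}

It yields a replacement for Lemma~\ref{lem:split} that needs no degree bound.

\begin{lemma}\label{lem:routable}
For $0<\gamma<1$ there is $T=O(\gamma^{-3}\log^4n)$ such that every $U\subseteq V$ can be
partitioned into $T$-routable clusters with at most $\gamma\vol(U)$ edges between them.
\end{lemma}
\begin{proof}
Let $\phi=\gamma/(2\log_2n)$. We use the standard recursion on sparse cuts~\cite{KVV04}.
Starting from $U$, split a part $C$ into $S$ and $C\setminus S$ whenever
$e(S,C\setminus S)<\phi\min\{\vol(S),\vol(C\setminus S)\}$. Charge $\phi\deg_G(v)$ to each
vertex $v$ on the side of smaller volume. Volumes lie between $1$ and $n^2$, so a vertex is
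charged at most $2\log_2n$ times, and at most $\gamma\vol(U)$ edges are cut.

Let $C$ be a final part, which is necessarily connected. Choose as its leader a vertex
$\ell\in C$ whose degree $D$ in $G$ is largest. Either $D>\frac23\vol(C)$, or
Lemma~\ref{lem:separator} with $\lambda=\deg_G$ gives $\phi\vol(C)/3=O(\sqrt{D\vol(C)})$. In
both cases $D=\Omega(\phi^2)\vol(C)$. Hence there is $\psi=\Theta(\phi^3)$, with $\psi\le1$,
such that
\begin{equation}\label{eq:expand}
  e(S,C\setminus S)\ge\phi\min\{\vol(S),D\}\ge\psi\vol(S)
  \qquad\text{for all }S\subseteq C\setminus\{\ell\}.
\end{equation}

Build a flow network on the nodes $(v,t)$ with $v\in C$ and $0\le t\le T$. It has arcs
$(v,t)\to(v,t+1)$ of infinite capacity, and arcs $(u,t)\to(v,t+1)$ of capacity $1$ for adjacent
$u$ and $v$. A source has an arc of capacity $\deg_G(v)$ to each $(v,0)$, and the sink is
$(\ell,T)$. An integral flow of value $\vol(C)$ is a schedule, so it suffices to show that
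every cut has capacity at least $\vol(C)$.

For a cut of finite capacity, let $S_t$ be the set of $v$ with $(v,t)$ on the source side. Then
$S_0\subseteq\dots\subseteq S_T\subseteq C\setminus\{\ell\}$, and the capacity is
\[
  \vol(C\setminus S_0)+\sum_{t<T}e(S_t,C\setminus S_{t+1}).
\]
We may assume $S_0\ne\emptyset$. Then $\vol(S_{t+1})>(1+\psi/2)\vol(S_t)$ holds for only
$O(\psi^{-1}\log n)$ indices $t$. For every other index, \eqref{eq:expand} gives
\[
  e(S_t,C\setminus S_{t+1})\ge\psi\vol(S_t)-\vol(S_{t+1}\setminus S_t)\ge(\psi/2)\vol(S_0).
\]
For a suitable $T=O(\psi^{-1}\log n)$ there are at least $2/\psi$ indices of the second kind.
The sum is then at least $\vol(S_0)$, as required.
\end{proof}

\subsection{Finding the Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Let $\eta=\eps/a$, so that $\eta m\le\eps\min\{n,m\}$. Let $\gamma=\eta/(32d)$, and take $T$
from Lemma~\ref{lem:routable}. Starting from singletons, we maintain $T$-routable clusters with
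their schedules. For each incident edge, a vertex stores $T$ bits saying in which rounds to
send a token along it. It does not matter which token is sent.

One run of the schedule carries a word from every edge endpoint in the cluster to the leader.
Retracing the run carries a word back to every endpoint. So in $O(T)$ rounds the leaders can
learn all edges incident to their clusters, exchange a message with each of their vertices, or
perform a cluster round.

In each phase we apply Lemma~\ref{lem:merge}, but cancel the join of any cluster $A$ with
$q(A)<\gamma\vol(A)$. This lowers the gain by at most $\gamma\vol(V)=2\gamma m$. If $A$ still
joins $p(A)$, its leader spreads the $O(\vol(A))$ words describing the edges incident to $A$
over the $q(A)$ edges to $p(A)$, with $O(1/\gamma)$ words on each. From there they go to the
leader of $p(A)$. Different leaves use different edges, so this takes $O(T/\gamma)$ rounds.

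The leader of a center now knows all edges incident to its merged cluster $U$. It computes the
partition of Lemma~\ref{lem:routable} locally. It then returns the new leaders' identifiers
and the new schedules along the same routes. These take $O(T)$ words per edge endpoint, and
hence $O(T^2/\gamma)$ rounds. Over all merged clusters, at most $2\gamma m$ edges are cut.

A phase thus turns $x$ inter-cluster edges into at most $(1-\frac1{4d})x+4\gamma m$. After
$\lceil4d\ln(2/\eta)\rceil$ phases, at most $\eta m/2+16d\gamma m=\eta m$ remain.
\end{proof}

\section{Edge Separators}\label{sec:separator}

It remains to prove Lemma~\ref{lem:separator}. Theorem~\ref{thm:separator} is its special case
$C=V$ and $\lambda\equiv1$, because $\vol(V)\le2an$.

\subsection{Preliminaries}

A \emph{tree decomposition} of a graph assigns sets of vertices, called bags, to the nodes of
a tree, so that each edge lies in a bag and the bags containing any one vertex form a nonempty
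subtree. We use Fact~\ref{fact:ast} in its treewidth form, also from~\cite{AST90}: an
$H$-minor-free graph on $n'$ vertices has a tree decomposition with bags of size
$O(\sqrt{n'})$.

We also need two standard properties of tree decompositions (see~\cite{RS86}). First, vertices
that pairwise share a bag all lie in one bag. Second, for any nonnegative vertex weights, there
is a bag whose removal leaves components of at most half the total weight.

\subsection{From Vertex Separators to Edge Separators}

The next bound is a known consequence of the linear grid minor theorem~\cite{DH08}. We prove it
directly, using a contraction argument that is commonly used to count neighborhoods in sparse
graphs.

\begin{lemma}\label{lem:cover}
An $H$-minor-free graph $J$ with a vertex cover $B$ has a tree decomposition with bags of size
$O(1+\sqrt{|B|})$.
\end{lemma}
\begin{proof}
Go through the vertices outside $B$, all of whose neighbors are in $B$. If the current vertex
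$x$ has two neighbors $u_x,v_x$ that are not yet \emph{linked} to each other, link them and put
$x$ in a set $X$. Contracting the edges $xu_x$ shows that the links form a minor of $J$ on the
vertex set $B$. Hence $|X|\le a|B|$, and $J[B\cup X]$ has a tree decomposition with bags of
size $O(\sqrt{|B|})$.

For each $x\in X$, add $u_x$ to every bag containing $x$. This at most doubles the bags. We
still have a tree decomposition, because $x$ is adjacent to $u_x$. Each linked pair now shares
a bag, because $x$ is adjacent to $v_x$. The neighbors of a vertex $y\notin B\cup X$ are
pairwise linked, so they lie in one bag. Attach to that bag a new one consisting of $y$ and its
neighbors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
We first find $Z\subseteq C$ with $\vol(Z)=O(\sqrt{D\vol(C)})$ such that every component of
$G[C\setminus Z]$ has weight at most $\lambda(C)/2$. If $D=0$, take $Z=C$. Otherwise divide $C$
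into singletons, and keep merging two adjacent parts as long as both have volume at most $D$.
At the end, each part is connected and has volume at most $2D$. Let $J$ be the minor of $G[C]$
obtained by contracting the parts, and give each of its vertices the weight of its part.

The parts of volume greater than $D$ form a vertex cover of $J$ of size at most $\vol(C)/D$.
As $\vol(C)\ge D$, Lemma~\ref{lem:cover} gives a tree decomposition of $J$ with bags of size
$O(\sqrt{\vol(C)/D})$. Take a bag whose removal leaves components of weight at most
$\lambda(C)/2$, and let $Z$ be the union of its parts. Then
\[
  \vol(Z)\le2D\cdot O\bigl(\sqrt{\vol(C)/D}\bigr)=O\bigl(\sqrt{D\vol(C)}\bigr).
\]

Call the components of $G[C\setminus Z]$ and the single vertices of $Z$ \emph{pieces}. Each
piece weighs at most $\frac23\lambda(C)$. If one weighs at least $\frac13\lambda(C)$, let it be
$S$. Otherwise add pieces to $S$ until its weight first reaches $\frac13\lambda(C)$. In both
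cases $\lambda(S)\le\frac23\lambda(C)$. Every edge between $S$ and $C\setminus S$ has an
endpoint in $Z$, so $e(S,C\setminus S)\le\vol(Z)$.
\end{proof}

\end{document}
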